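\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\begin{document}

\title{Short Proofs of Stability for Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, quoting no other theorem, of the following stability
result of Nikiforov and Schelp:

If $n\geq4$, $p\geq3n/2$, and a $2$-coloring of $K_{p}$ has no monochromatic
$C_{n}$, then, apart from one vertex, the coloring consists of two cliques of
one color joined completely in the other.

The same method shows that in every $2$-coloring of a graph of order $2n-1$ and
minimum degree at least $(2-10^{-2})n$, a single color contains $C_{3}
,\ldots,C_{n}$. Their Tur\'{a}n type stability theorem also gets a short proof.
\end{abstract}

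\section{Introduction}

For undefined notation see \cite{Bol98}. In a \emph{$2$-coloring} of a graph
every edge is red or blue, and a statement holds \emph{up to color} if it holds
after possibly exchanging the two colors. A \emph{short chord} of a cycle joins
two vertices at distance two along it.

This paper reproves the three theorems announced in the introduction of
Nikiforov and Schelp \cite{NiSc08}. The first is of Tur\'{a}n type; their
statement has $900\gamma$ in place of $4\gamma$.

\begin{theorem}
\label{turan}Let $0<\gamma<10^{-5}$, and let $G$ have $n$ vertices and more
than $n^{2}/4$ edges. Then either

(a) $G$ contains $C_{t}$ whenever $3\leq t\leq\lceil(1/2+\gamma)n\rceil$, or

(b) for some vertex $v$, the graph $G-v$ is the disjoint union of graphs
$H_{1}$ and $H_{2}$ with
\[
(1/2-4\gamma)n<|H_{1}|\leq|H_{2}|<(1/2+4\gamma)n.
\]
\end{theorem}

The second is the leading result of \cite{NiSc08} and our main concern.

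\begin{theorem}
\label{main}Let $n\geq4$, $0<\beta\leq\lfloor n/2\rfloor/n$, and $p=\lfloor
(2-\beta)n\rfloor$. If a $2$-coloring of $K_{p}$ has no monochromatic $C_{n}$,
then the vertex set has a partition $U_{1}\cup U_{2}\cup\{u\}$ such that
\[
(1-\beta)n-1<|U_{1}|\leq|U_{2}|<n
\]
and, up to color, $U_{1}$ and $U_{2}$ are blue cliques and all edges between
them are red.
\end{theorem}

The proof in \cite{NiSc08} rests on the theorem of Rosta \cite{Ros73} and
Faudree and Schelp \cite{FaSc74} that $C_{2k}$ has Ramsey number $3k-1$ for
$k\geq3$; a simplified proof of that theorem is due to K\'{a}rolyi and Rosta
\cite{KaRo01}. We do without it. Its place is taken by a count of the common
neighbors of two vertices (Lemma \ref{pair}) and one greedy construction
(Theorem \ref{long}). Even and odd $n$ are then handled together.

The third theorem appears in \cite{NiSc08} for large $n$, with $10^{-6}$ in
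place of $10^{-2}$.

\begin{theorem}
\label{dense}Let $G$ have order $2n-1$ and minimum degree at least
$(2-10^{-2})n$. In every $2$-coloring of $G$, one of the colors contains all of
$C_{3},\ldots,C_{n}$.
\end{theorem}

The original proof passes through two technical stability theorems, which
depend on results of Fan, Lv, and Wang \cite{FLW04} and of Brandt, Faudree, and
Goddard \cite{BFG98}. We neither use nor reprove these; our proof comes from
Lemma \ref{pair} again and quotes nothing. Much weaker degree conditions are
treated in \cite{BLSSW12} and \cite{BKLL22} by the regularity lemma, but there
the color may depend on the length, or only even lengths may be obtained.

Section \ref{tools} collects the tools, Section \ref{secT} proves Theorem
\ref{turan}, and Section \ref{secR} proves Theorems \ref{main} and
\ref{dense}. For Theorem \ref{main} one needs only Lemma \ref{pair}, Theorem
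\ref{long}, and Section \ref{secM}.

\section{\label{tools}Conditions that force cycles and paths}

Three classical theorems, together with Menger's, will be used in Section
\ref{secT} and nowhere else.

\begin{theorem}
[Bondy \cite{Bon71a}; see also \cite{MaNi20}, Theorem 1.2]\label{B1}If $C$ is a
longest cycle in a graph of order $n$ and has length $c$, then at most
$c(n-c)/2$ edges have an end outside $C$.\hfill$\square$
\end{theorem}

\begin{theorem}
[Bondy \cite{Bon71b}]\label{B2}A Hamiltonian graph with $n$ vertices and more
than $n^{2}/4$ edges contains $C_{3},\ldots,C_{n}$.\hfill$\square$
\end{theorem}

\begin{theorem}
[Ore \cite{Ore63}]\label{Ore}If $\delta(G)>|G|/2$, then any two vertices of $G$
are the ends of a Hamiltonian path.\hfill$\square$
\end{theorem}

Both Ramsey type proofs are based on the next lemma, which uses only the
standard exchange of two crossing chords.

\begin{lemma}
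\label{pair}Let $F$ be a cycle or a path in a graph, and let $x,y$ be two
vertices off $F$. Suppose that no cycle (respectively, no path with the same
ends as $F$) has as its vertex set $V(F)$ together with one or both of $x,y$.
Then the number of vertices of $F$ adjacent to neither $x$ nor $y$ is

(i) at least $|F|/2-1$ if $F$ is a cycle, and at least $|F|/2$ if in addition
$xy$ is an edge;

(ii) at least $(|F|-3)/2$ if $F$ is a path.
\end{lemma}

\begin{proof}
Write $F=v_{0}v_{1}\ldots v_{m}$, with $v_{m}=v_{0}$ for a cycle, and let $T$
be the set of its vertices adjacent to $x$ or $y$. Neither $x$ nor $y$ is
adjacent to two consecutive vertices of $F$. So an edge $v_{i}v_{i+1}$ inside
$T$ is of one of two types: either $v_{i}x$ and $yv_{i+1}$ are edges, or
$v_{i}y$ and $xv_{i+1}$ are. If $xy$ is an edge, neither type occurs, since we
could insert $x$ and $y$ between $v_{i}$ and $v_{i+1}$. In any case each type
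occurs at most once: if $v_{i}v_{i+1}$ and $v_{j}v_{j+1}$, $i<j$, were both of
the first type, say, we could replace $v_{i}\ldots v_{j+1}$ by
\[
v_{i}\,x\,v_{j}v_{j-1}\ldots v_{i+1}\,y\,v_{j+1}.
\]
Now count the incidences between $T$ and the edges of $F$. For a cycle we get
$2|T|\leq|F|+2$, and $2|T|\leq|F|$ if $xy$ is an edge. For a path we get
$2|T|-2\leq(|F|-1)+2$.
\end{proof}

The second lemma is a routine greedy construction, needed only for Theorem
\ref{dense}.

\begin{lemma}
\label{link}Let $1\leq s\leq q$. Suppose that a set $W$ of at least $2q$
vertices spans $s$ disjoint edges, and that any two vertices of $W$ have at
least $q$ common neighbors outside $W$. Then the graph contains $C_{3}
,\ldots,C_{2q+s}$. The last of these can be chosen to contain the $s$ given
edges and exactly $q$ vertices outside $W$.
\end{lemma}

\begin{proof}
Write the required length as $2a+j$, where $1\leq a\leq q$ and $0\leq j\leq
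\min\{a,s\}$. Take $j$ of the given edges and $a-j$ further vertices of $W$,
and arrange these $a$ pieces in a circle. Join the end of each piece to the
start of the next through a common neighbor outside $W$ not used before.
\end{proof}

\section{\label{secT}Stability of Tur\'{a}n type}

We show that both a longest cycle and the rest of the graph are almost
complete. The opening step is the familiar way of combining Bondy's two
theorems (cf. \cite{Bol78}, p. 150), and the use of Menger's theorem follows
\cite{NiSc08}.

\subsection{Proof of Theorem \ref{turan}}

Since $e(G)>n-1$, there is a longest cycle $C$. Let $c$ be its length and
$W=V(G)\setminus V(C)$. By Theorem \ref{B1},
\[
e(G[V(C)])>\frac{n^{2}}{4}-\frac{c(n-c)}{2}=\frac{c^{2}+(n-c)^{2}}{4}\geq
\frac{n^{2}}{8}.
\]
Hence $c>n/2$, and Theorem \ref{B2} gives $C_{3},\ldots,C_{c}$. If (a) fails,
we therefore have $(n+1)/2\leq c<(1/2+\gamma)n$. In particular $\gamma n>1/2$
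and $n>5\cdot10^{4}$.

Fewer than $c^{2}/2-n^{2}/8<\gamma n^{2}$ pairs of vertices of $C$ are
nonadjacent. If $w\in W$ has $r$ neighbors on $C$, their successors on $C$ are
pairwise nonadjacent, as otherwise there is a cycle on $V(C)\cup\{w\}$. Thus
$\binom{r}{2}<\gamma n^{2}$, and so $r<0.005n$. As $|W|<n/2$, it follows that
\[
e(G[W])>n^{2}/4-c^{2}/2-0.0025n^{2}>0.122n^{2}.
\]
Let $A$ be the set of vertices of $W$ with at least $0.4n$ neighbors in $W$.
Then
\[
0.244n^{2}<2e(G[W])\leq0.4n|W|+0.1n|A|,
\]
so $|A|>0.44n$ and $\delta(G[A])>0.34n>|A|/2$. Two disjoint paths from $C$ to
$A$, the longer arc of $C$ between them, and a Hamiltonian path of $G[A]$ given
by Theorem \ref{Ore} would form a cycle longer than $|A|+c/2>c$. So, by
Menger's theorem, some vertex $v$ meets all paths from $C$ to $A$.

Let $H_{2}$ be the component of $G-v$ containing $C-v$, let $H_{1}$ be the
union of the other components, and put $h=|H_{1}|$. Then $h\geq|A|-1>0.4n$ and
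$|H_{2}|\geq c-1\geq(n-1)/2\geq h$. By Theorem \ref{B1}, the graph $G-H_{1}$
has at most $\binom{c}{2}+c(n-h-c)/2=c(n-h-1)/2$ edges. At most $h(h+1)/2$
edges meet $H_{1}$. Hence $n^{2}/2<c(n-h-1)+h(h+1)$, that is,
\[
h(c-h-1)<c(n-1)-n^{2}/2<\gamma n^{2}.
\]
This gives $h>c-1-2.5\gamma n>(1/2-4\gamma)n$, and (b) follows.\hfill$\square$

\section{\label{secR}Results of Ramsey type}

We start with the bound that replaces the Ramsey numbers of even cycles. The
bound itself is known, in a slightly sharper form (Faudree, Lesniak, and
Schiermeyer \cite{FLS09}; compare the long cycle lemma of \cite{KaRo01}); what
we offer is the proof. Building the other color alternately on and off a
longest monochromatic path or cycle is an idea that goes back to Gerencs\'{e}r
and Gy\'{a}rf\'{a}s \cite{GeGy67}.

Recall that in a bipartite graph without two disjoint edges, one vertex meets
all edges. Note also that a $2$-colored $K_{p}$ with $p\geq5$ has a
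monochromatic cycle, since $\binom{p}{2}>2(p-1)$.

\begin{theorem}
\label{long}If $p\geq5$ and the longest monochromatic cycle in a $2$-coloring
of $K_{p}$ has length $c$, then $p\leq3c/2+1$.
\end{theorem}

\begin{proof}
Let $C$ be such a cycle, say red, and put $h=\lfloor c/2\rfloor$. If the bound
fails, there is a set $W$ of $h+2$ vertices off $C$. By Lemma \ref{pair} for
the red graph, any two vertices of $W$ have at least $\lceil c/2\rceil-1$
common blue neighbors on $C$, and at least $\lceil c/2\rceil$ if the edge
between them is red.

\emph{Case 1: $W$ spans at least two blue edges}

Take a cycle with vertex set $W$ through two blue edges; it has at most $h$ red
edges. We subdivide some of its edges in turn, each by an unused common blue
neighbor of its ends on $C$. First subdivide all red edges, which is possible
as $h\leq\lceil c/2\rceil$. If fewer than $\lceil c/2\rceil-1$ edges have been
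subdivided, continue with blue edges until that number is reached. The result
is a blue cycle of length at least $(h+2)+\lceil c/2\rceil-1=c+1$, a
contradiction.

\emph{Case 2: $W$ spans at most one blue edge}

Any two vertices of $W$ are now joined by a red path in $W$ of order at least
$h+1$. Two disjoint red edges between $W$ and $C$, with such a path and the
longer arc of $C$, would form a red cycle of length at least $(h+1)+(\lceil
c/2\rceil+1)>c$. So one vertex meets all red edges between $W$ and $C$. As
$c-1\geq h+1$, deleting it leaves a blue $K_{h+1,h+1}$, and thus a blue cycle
of length $2h+2>c$, again a contradiction.
\end{proof}

\subsection{\label{secM}Proof of Theorem \ref{main}}

The plan of finding a long cycle and then shortening it is the usual one for
Ramsey numbers of cycles; see \cite{KaRo01}. The chord exchange in Claim 1 is
used for even cycles in \cite{NiSc08}, where it is traced to \cite{FaSc74};
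here it serves for both parities. The final sorting of the vertices also
follows \cite{NiSc08}. All steps are proved in full.

We have $p\geq\lceil3n/2\rceil\geq6$, so Theorem \ref{long} gives a
monochromatic cycle of length at least $2(p-1)/3>n-1$. Among the monochromatic
cycles of length at least $n$, let $C=v_{0}v_{1}\ldots v_{m-1}$ be a shortest
one, say red, with indices taken modulo $m$. Then $m>n$ and there is no
monochromatic $C_{m-1}$. In particular, the short chords of any monochromatic
$C_{m}$ have the opposite color.

\medskip

\emph{Claim 1: $m$ is even, and the sets $W_{1}=\{v_{1},v_{3},\ldots\}$ and
$W_{2}=\{v_{0},v_{2},\ldots\}$ are blue cliques.}

Suppose that $v_{0}v_{j}$ is red for some even $j$ with $4\leq j\leq m-3$. Then
$v_{1}v_{j+2}$ is blue, or else
\[
v_{0}v_{j}v_{j-1}\ldots v_{1}v_{j+2}v_{j+3}\ldots v_{m-1}
\]
is a red $C_{m-1}$. Reversing $C$, we see that $v_{-1}v_{j-2}$ is blue too.
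Orient the short chords of $C$ as $v_{i}\rightarrow v_{i+2}$. They form one
blue cycle if $m$ is odd, and two, on $W_{1}$ and $W_{2}$, if $m$ is even. In
either case, deleting the vertex $v_{j}$ and the chord $v_{-1}v_{1}$ leaves two
disjoint paths that cover $C-v_{j}$, start at $v_{1}$ and $v_{j+2}$, and end at
$v_{-1}$ and $v_{j-2}$ in some order. The edges $v_{1}v_{j+2}$ and
$v_{-1}v_{j-2}$ close them into a blue $C_{m-1}$, a contradiction.

By rotation, $v_{i}v_{i+j}$ is blue for all $i$ and all such $j$. For even $m$
this proves the claim. For odd $m\geq7$ it makes $v_{0}v_{4}$ a blue short
chord of a blue $C_{m}$, which is impossible. If $m=5$, then $V(C)$ carries a
red and a blue pentagon. A vertex off $C$ sends three edges of one color to
$C$, and two of them end at distance two on the pentagon of that color. This
gives a monochromatic $C_{m-1}$, and the claim is proved.

\medskip

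Write $m=2k+2$. Thus $k\geq2$, $|W_{1}|=|W_{2}|=k+1$, and there is no
monochromatic $C_{2k+1}$.

\medskip

\emph{Claim 2: Let $V_{1}\supseteq W_{1}$ and $V_{2}\supseteq W_{2}$ be
disjoint sets such that, for $i=1,2$, all edges between $V_{i}\setminus W_{i}$
and $W_{i}$ are blue. Then $|V_{i}|\leq2k$, and one vertex meets all blue edges
between $V_{1}$ and $V_{2}$.}

Inserting $k$ vertices of $V_{i}\setminus W_{i}$ into a cycle through $W_{i}$
would give a blue $C_{2k+1}$, so $|V_{i}|\leq2k$. Any two vertices of $V_{i}$
are joined by blue paths of orders $k$ and $k+1$ with inner vertices in
$W_{i}$. (For $k=2$, note that $|V_{i}\setminus W_{i}|\leq1$, so $V_{i}$ is a
blue clique.) Hence two disjoint blue edges between $V_{1}$ and $V_{2}$ would
lie on a blue $C_{2k+1}$, and the claim follows.

\medskip

Take first $V_{i}=W_{i}$. Some vertex $z$, say in $W_{1}$, meets all blue edges
between $W_{1}$ and $W_{2}$, so all edges between $W_{1}\setminus\{z\}$ and
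$W_{2}$ are red. They contain a $C_{2k}$, so the choice of $C$ forces $n=2k+1$,
and $p\geq3k+2$. Moreover, any $x\in W_{1}$ and $y\in W_{2}$ are joined by a
red path of order $2k$ within $V(C)$: go from $x$ along $C$ to a neighbor other
than $y$, and then alternate between $W_{2}$ and $W_{1}\setminus\{x,z\}$,
finishing at $y$. Therefore no vertex off $C$ has red neighbors in both $W_{1}$
and $W_{2}$.

It follows that the whole vertex set splits into sets $V_{1},V_{2}$ as in Claim
2. Each has at most $2k$ vertices, hence at least $p-2k\geq k+2$. Let $u$ meet
all blue edges between them, and put $U_{i}=V_{i}\setminus\{u\}$. All edges
between $U_{1}$ and $U_{2}$ are red and $|U_{i}|\geq k+1$, so a red edge inside
$U_{1}$ or $U_{2}$ would lie on a red $C_{2k+1}$. Thus both sets are blue
cliques. Finally, for $i=1,2$,
\[
n>2k\geq|U_{i}|\geq p-1-2k=p-n>(1-\beta)n-1,
\]
and we may number the sets so that $|U_{1}|\leq|U_{2}|$.\hfill$\square$

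\subsection{Proof of Theorem \ref{dense}}

Put $d=2n-1-\delta(G)$. Each vertex is nonadjacent to at most $d$ vertices,
itself included, and the hypothesis gives $n\geq100(d+1)$. Suppose that neither
color contains all of $C_{3},\ldots,C_{n}$.

\medskip

\emph{Claim 1: Every set of at least $4n/5$ vertices spans edges of both
colors.}

Suppose that $A$ has $a\geq4n/5$ vertices and spans no blue edge. Any two
vertices of $A$ have at least $a-2d>2d$ common red neighbors in $A$, so $A$
contains a red triangle. Into any red cycle in $A$ of length $\ell<a$ we can
insert another vertex of $A$. Indeed, if $\ell\leq2d$, the ends of any of its
edges have a common red neighbor in $A$ off the cycle; if $\ell>2d$, any
remaining vertex of $A$ has red edges to more than half of the cycle. So $A$
contains red cycles of all lengths from $3$ to $a$, and $a<n$. In particular,
every set of at least $n$ vertices spans a blue edge.

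Starting from a red cycle through $A$, pass as long as possible to a red cycle
on the same vertices and one more. We stop at a cycle $C$ of length $c<n$. Let
$W=V(G)\setminus V(C)$ and $w\in W$. The successors on $C$ of the red neighbors
of $w$ span no red edge, as otherwise there is a red cycle on $V(C)\cup\{w\}$.
Those in $A$ are therefore pairwise nonadjacent, and there are at most $d$ of
them. So $w$ has at most $d+c-a$ red neighbors on $C$, and any two vertices of
$W$ have at least
\[
c-2(2d+c-a)=2a-c-4d>n/2
\]
common blue neighbors on $C$. Since $|W|\geq n$, the set $W$ spans a blue edge.
Lemma \ref{link} with $q=\lfloor n/2\rfloor$ and $s=1$ now gives blue cycles
$C_{3},\ldots,C_{n}$, a contradiction that proves the claim.

\medskip

We control parity by the standard device of keeping a triangle on one edge.
Call a monochromatic cycle \emph{capped} if some vertex off it is joined, in
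the same color, to both ends of one of its edges. Let $t$ be the largest
integer such that one color contains $C_{3},\ldots,C_{t}$ and a capped $C_{t}$.

\medskip

\emph{Claim 2: $t$ exists and is at least $L=12d+8$.}

As in the search for short cycles in \cite{BLSSW12}, it suffices to find a
monochromatic path of order $L$ whose vertices are all joined, in its color, to
one further vertex. Fix a vertex $v$. Up to color, its red neighborhood $N$ has
at least $n-d$ vertices. We may assume that a longest red path in $N$ has order
less than $L$. An end $u$ of this path has fewer than $L$ red neighbors in $N$,
so the set $X$ of its blue neighbors in $N$ satisfies $|X|>n-2d-L>4L+d$. Thus
$\delta(G[X])>4L$, and one color has more than $L|X|$ edges in $X$. That color
has a subgraph of minimum degree greater than $L$ in $X$, and hence a path of
order $L$. Use it with $v$ if it is red, and with $u$ if it is blue. This
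proves the claim.

\medskip

Say that red attains $t$, with a cycle $C$ capped by a vertex $z$ over an edge
$e$. Let $P=C-e$, and let $W$ be the set of vertices off $C$ other than $z$.
Red also contains $C_{t+1}$, so $t+1<n$ and $|W|\geq n$. If $P$ could be
lengthened in red by one or two vertices of $W$, keeping its ends, then
restoring $e$ would give a capped red $C_{t+1}$ or $C_{t+2}$, against the
choice of $t$. By Lemma \ref{pair}, any two vertices of $W$ therefore have at
least
\[
\frac{t-3}{2}-2(d-1)\geq q+1
\]
common blue neighbors on $P$, where $q=\lceil t/2\rceil-2d-1$. Put $s=t+1-2q$.
Then $1\leq s\leq4d+3\leq q$ by Claim 2, and $2q\leq|W|$.

Suppose that $W$ spans $s$ disjoint blue edges. Lemma \ref{link} gives blue
cycles $C_{3},\ldots,C_{t+1}$. The last one has an edge in $W$ and uses only
$q$ vertices outside $W$, so it is capped, against the choice of $t$. Hence a
maximal blue matching in $W$ has at most $4d+2$ edges. Deleting its vertices
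from $W$ leaves at least $n-8d-4>4n/5$ vertices that span no blue edge,
contrary to Claim 1.\hfill$\square$

\end{document}
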